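# Geodesic arcs and entropy of Riemannian metrics of finite smoothness

Claude

*Autonomous unpublished manuscript*

*Abstract.*

For a $C^\infty$ metric on a closed manifold, Mañé's formula identifies the topological entropy of the geodesic flow with the exponential growth rate of the average number of geodesic arcs between two points. We prove that the formula is false in class $C^r$, for every finite $r\geq 2$ and on every closed manifold of dimension at least $2$. Our metrics have curvature between $-1$ and $1$ and arbitrarily small entropy, while the number of arcs grows at rate at least $\frac1{2(r-1)}$ for an open set of pairs of points.

We then vary the construction to obtain $C^r$ metrics for which the limit in Mañé's formula does not exist.

**MSC: 37D40, 37B40, 53C22, 37C05**

**Keywords: Geodesic flow, topological entropy, Mañé's formula, volume growth, finite smoothness.**

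**Contents.** 1. Introduction. 2. Entropy of a family of metrics. 3. Growth of the number of geodesic arcs. A. Geodesic flows of $C^2$ metrics.

# Chapter 1. Introduction

There are two classical ways to measure the complexity of the geodesics of a closed connected Riemannian manifold $(M,g)$. The dynamical one is the topological entropy $h_{\rm top}(g)$ of the geodesic flow. The geometric one is to count the geodesic arcs of length at most $T$ that join two points $X$ and $Y$. We denote this number by $n_T(X,Y)$ and we write
$$G_T(g):=\frac1T\log\int_{M\times M}n_T(X,Y)\,dX\,dY .$$
Mañé proved in [M] that the two points of view agree when $g$ is of class $C^\infty$:
$$\lim_{T\to\infty}G_T(g)=h_{\rm top}(g).\tag{1.1}$$
Morse theory bounds $n_T$ from below in terms of the loop space of $M$. Formula (1.1) is thus the usual way to pass from the topology of $M$ to the entropy (see [G], [P1] and the book [P2]).

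The formula implies that the exponential growth rate of $n_T(X,Y)$ is at most $h_{\rm top}(g)$ for almost every pair $(X,Y)$. Burns and Paternain showed that the rate can be strictly smaller on a set of pairs of positive measure [BP2], and that exceptional pairs can have arbitrarily fast growth [BP1]. All of this concerns smooth metrics.

The two inequalities in (1.1) are of different natures. The lower bound for $G_T$ rests on an estimate of Przytycki [Pr] and needs only finitely many derivatives. The upper bound rests on Yomdin's theorem [Y], which carries an error term in class $C^r$. For maps, such errors do occur. Margulis's example in [Y] is a curve whose length grows faster than the entropy allows, and a $C^1$ counterexample to Shub's entropy conjecture was announced recently [O].

The analogue of (1.1) for $C^\infty$ maps is Kozlovski's integral formula [K]. In the same article, Kozlovski gives interval maps of finite smoothness for which it fails, and he mentions surface examples of Misiurewicz. In the other direction, Zang [Z] proves the formula for $C^r$ surface diffeomorphisms of large enough entropy, and asks whether the limit exists in general.

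To our knowledge, it was not known whether (1.1) holds for $C^r$ metrics. Two difficulties are specific to this setting. First, a geodesic flow preserves a volume. The orbits that create many arcs therefore come back, and they tend to create entropy at the same rate. Second, a perturbation of the metric cannot be localized in the phase space, since it acts on all the geodesics that cross its support.

We show that the formula fails on every manifold, in every finite class of smoothness.

**Theorem 1.** *Let $M$ be a closed connected manifold of dimension $d\geq2$, let $r\geq 2$ be an integer and let $\varepsilon>0$. There exist a $C^r$ metric $g$ on $M$, with sectional curvatures in $[-1,1]$, and non-empty open sets $U,V\subset M$ such that $h_{\rm top}(g)<\varepsilon$ and*
$$\liminf_{T\to\infty}\ \frac1T\log\inf_{(X,Y)\in U\times V}n_T(X,Y)\ \geq\ \frac1{2(r-1)} .$$

In particular $\liminf G_T(g)\geq\frac1{2(r-1)}$, and the almost everywhere upper bound for $n_T$ fails as well. The order of magnitude is the right one. On a surface with curvature in $[-1,1]$, Yomdin's inequality bounds $\limsup G_T(g)$ by $h_{\rm top}(g)+\frac1{r-1}$, so our defect is within a factor $2$ of the largest possible.

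The second result gives a negative answer to the analogue of Zang's question for geodesic flows.

**Theorem 2.** *For $M$, $r$ and $\varepsilon$ as above, there exists a $C^r$ metric $g$ on $M$, with sectional curvatures in $[-1,1]$, such that*
$$\liminf_{T\to\infty}G_T(g)\leq\varepsilon\qquad\text{and}\qquad\limsup_{T\to\infty}G_T(g)\geq\frac1{2(r-1)} .$$

We do not obtain metrics of zero entropy. Nor do we decide whether the topological conditions that force positive entropy for smooth metrics still do so in class $C^r$.

The construction takes place on a surface of revolution with five necks. Two of them, $p$ and $q$, have curvature $-1$, and the other three have curvature close to $0$. We connect a piece of the unstable manifold of $p$ to the stable manifold of $q$, and we add small oscillations along this connection, as in the examples of Margulis and of Misiurewicz [Mi]. Each oscillation gives one more arc. At the same time, we keep intact the separatrices that enter $p$ and those that leave $q$. A geodesic that stays long near $p$ or $q$ must then stay much longer near one of the other necks, where it creates almost no entropy.

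Splitting separatrices by local changes of the metric is a known technique (see Donnay [D] and Burns–Weiss [BW]). Here we add to the dual metric a multiple of the square of a linear form. This lets us prescribe one family of geodesics without moving a second one.

In Chapter 2 we define a family of metrics and we bound the entropy of all of them. In Chapter 3 we choose the metrics of Theorems 1 and 2 inside this family. The general facts that we use are gathered in an appendix.

# Chapter 2. Entropy of a family of metrics

## 2.1 Geodesics in a neck

On $\mathbb R\times\mathbb R/\mathbb Z$, consider a metric $dx^2+\rho(x)^2d\theta^2$. Its curvature is $K=-\rho''/\rho$. Geodesics are parametrized by arc length $s$. The Clairaut constant $c:=\rho^2\dot\theta$ is conserved, and
$$\dot x^2=1-\frac{c^2}{\rho^2},\qquad \ddot x=\frac{c^2\rho'}{\rho^3}.\tag{2.1}$$
Throughout the text we write
$$\delta:=1-c^2 .$$
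We say that a geodesic moves *to the right* when $\dot x>0$ and *to the left* when $\dot x<0$.

Fix a smooth even function $\psi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Let $\rho_*$ be the solution of $\rho_*''=\psi\rho_*$ with $\rho_*(0)=1$ and $\rho_*'(0)=0$. It is even and convex, and it equals $\cosh$ on $[-1,1]$. On $[2,\infty)$ it is affine, with a slope $m>1$, and it is larger than $2$. The curvature associated with the profile $\rho_*(\lambda x)$ is $-\lambda^2\psi(\lambda x)$.

**Lemma 2.1.1.** *Consider the profile $\rho(x)=\rho_*(\lambda x)$, where $\lambda>0$.*

1. *The function $|x|$ is convex along every geodesic. The only geodesic on which it is bounded is the parallel $\{x=0\}$.*
2. *A geodesic with $|\delta|\leq1$ spends a time at least $\lambda^{-1}\log(1/|\delta|)$ in $\{|x|\leq1/\lambda\}$. This time is infinite if $\delta=0$.*
3. *If $\lambda=1$, a geodesic spends a time at most $\log^+(1/|\delta|)+C_0$ in $\{|x|\leq2\}$, where $C_0\geq0$ is an absolute constant.*
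4. *Let $\lambda=1$, $c>0$ and $0<\delta\leq1/2$. Consider a geodesic arc going from $x=x_1\leq-1$ to $x=x_2\geq1$. Its length and the increase of $\theta$ along it are both equal to $\log(1/\delta)+O(1)$, uniformly when $x_1,x_2$ are bounded.*

*Proof.* By (2.1), $\ddot x$ has the sign of $x$, so $|x|$ is convex. If $|x|$ is bounded on $\mathbb R$, it is constant. Then $c\neq0$ and $\rho'(x)=0$, hence $x=0$. This gives the first point.

In $\{|x|\leq1/\lambda\}$, put $u=\sinh(\lambda x)$. Equations (2.1) become
$$\ddot u=\lambda^2u,\qquad \dot u^2-\lambda^2u^2=\lambda^2\delta .$$
Let $b=\sinh1>1$. The time spent in $\{|u|\leq b\}$ is
$$\frac2\lambda\operatorname{arsinh}\frac b{\sqrt\delta}\quad\text{if }\delta>0,\qquad\qquad\frac2\lambda\operatorname{arcosh}\frac b{\sqrt{|\delta|}}\quad\text{if }-b^2\leq\delta<0 .$$
It is infinite if $\delta=0$ and zero if $\delta<-b^2$. For $y\geq1$ we have
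$$\log y\leq\operatorname{arcosh}y\leq\operatorname{arsinh}y\leq\log(3y).$$
The second point follows.

Now take $\lambda=1$. By convexity, a geodesic passes at most twice through $\{1\leq|x|\leq2\}$. In this region, (2.1) bounds $|\dot x|$ from below if $c^2\leq1$, and it bounds the second derivative of $|x|$ from below if $c^2\geq1$. Each passage therefore takes a bounded time. This proves the third point.

In the fourth point, the estimate of the length $\ell$ follows in the same way. The increase of $\theta$ is $\Theta=c\int\rho^{-2}ds$, so
$$\ell-\Theta=(1-c)\ell+c\int(1-\rho^{-2})\,ds .$$
The first term is bounded because $0\leq1-c\leq\delta$. The second lies between $0$ and $x_2-x_1$ because $0\leq 1-\rho^{-2}\leq\dot x^2\leq\dot x$. $\square$

## 2.2 Construction of the metrics

We fix $0<\kappa\leq1/2$, which will be chosen small at the end. We set
$$\delta_*:=\tfrac14e^{-C_0},\qquad C_1:=C_0+\log(1/\delta_*),\qquad L:=C_1/\kappa .$$

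### The surface

For a large number $D$, put
$$z_0=-2D,\qquad p=-D,\qquad z_1=0,\qquad q=D,\qquad z_2=2D .$$
To $p$ and $q$ we attach the functions $\rho_*(x-p)$ and $\rho_*(x-q)$. To $z_i$ we attach $\rho_*(\kappa(x-z_i))$.

Between two consecutive points, take the minimum of the two attached functions. For $x\leq z_0$ and for $x\geq z_2$, take the function attached to $z_0$ and to $z_2$ respectively. The resulting profile has four corners. As $D\to\infty$, their heights and their distances to the five points tend to infinity. For large $D$, the profile is affine on both sides of each corner.

We round off the corners by convolution with a fixed even mollifier. There, $\rho''$ is bounded independently of $D$, while $\rho$ is large. For $D$ large we thus get a smooth profile $\rho\geq1$ with the following properties.

- We have $\rho=\rho_*(x-p)$ for $|x-p|\leq L+6$, and similarly at $q$.
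- We have $\rho=\rho_*(\kappa(x-z_i))$ for $|x-z_i|\leq2/\kappa$.
- We have $\rho\geq\cosh1$ outside the sets $\{|x-p|<1\}$, $\{|x-q|<1\}$ and $\{|x-z_i|<1/\kappa\}$.
- The curvature satisfies $|K|\leq1$ everywhere, and $|K|\leq\kappa^2$ outside
$$N:=\{|x-p|\leq2\}\cup\{|x-q|\leq2\}.$$

We denote this metric by $g_0$ and its dual by $g_0^*(\xi)=\xi_x^2+\rho^{-2}\xi_\theta^2$. On the cotangent bundle, the Clairaut constant is $c=\xi_\theta$.

### The perturbations

We modify $g_0$ only in the three bands $B_j:=\{a_j\leq x\leq a_j+1/4\}$, where
$$a_1=p+L+3,\qquad a_2=q-L-5,\qquad a_3=q-L-4 .$$
Thus $B_1$ lies between $p$ and $z_1$, and $B_2,B_3$ lie between $z_1$ and $q$. On the bands, $g_0$ is flat and $\rho>2$. We define there
$$\alpha:=-\sqrt{1-\rho^{-2}}\,dx+d\theta,\qquad v:=\partial_x+\sqrt{1-\rho^{-2}}\,\partial_\theta .$$
The form $\alpha$ gives the covectors of the geodesics with $c=1$ that move to the left, and $\alpha(v)=0$.

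Let $f$ be a $C^2$ function supported in the interior of $B_1\cup B_2\cup B_3$. We define $g_f$ by its dual:
$$g_f^*(\xi):=g_0^*(\xi)+f\,\xi(v)^2 .\tag{2.2}$$

A geodesic with $c>0$ that meets a side of a band transversally is described there by its direction (left or right) and by $(\theta,\delta)$. Following it across the band, in the future or in the past, gives a *transition map* $(\theta,\delta)\mapsto(\theta',\delta')$ from one side to the other.

**Lemma 2.2.1.** *There exists $\eta_0>0$ such that the following holds when $\|f\|_{C^2}\leq\eta_0$.*

1. *The form $g_f$ is a Riemannian metric, and $|K|\leq\kappa^2$ on the bands.*
2. *All the transition maps are defined and of class $C^1$ for $|\delta|\leq1/2$. The corresponding geodesics are transverse to the parallels and keep $c>0$.*
3. *For the geodesics that move to the left, the transition maps in both directions satisfy $|\delta'|\leq\frac43|\delta|$.*

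*Proof.* The curvature depends continuously on $f\in C^2$. So does the Hamiltonian vector field of $\frac12g_f^*$, in the $C^1$ topology. For $f=0$, the geodesics with $|\delta|\leq1/2$ cross the bands transversally, because $\rho>2$, and $\delta'=\delta$. For small $\eta_0$ this gives the first two points, together with $|\partial\delta'/\partial\delta|\leq4/3$.

The term $f\,\xi(v)^2$ and its differential vanish on the graph of $\alpha$. The geodesics of $g_0$ with $c=1$ that move to the left are therefore geodesics of $g_f$. For them $\delta=\delta'=0$, and the third point follows from the mean value theorem. $\square$

We call $f$ *admissible* if it is supported in the interior of the bands and $\|f\|_{C^2}\leq\eta_0$.

### The metric on $M$

Let $S$ be the sphere $S^{d-2}$ if $d\geq3$, and a point if $d=2$. Let $g_S$ be its standard metric. The product $[-2,2]\times\mathbb R/\mathbb Z\times S$ embeds in $\mathbb R^d$, hence in $M$. Choose a smooth metric $h$ on $M$ which equals
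$$dy^2+(\kappa m)^2y^2d\theta^2+g_S$$
for $1/2\leq|y|\leq3/2$, where $y$ is the coordinate on $[-2,2]$.

For large $|x|$ we have $\rho(x)=\kappa m(|x|-a)$, where $a$ is a constant. For large $\Lambda$, let $A:=\{|x|\leq a+\Lambda\}\times\mathbb R/\mathbb Z$. In $(M,\Lambda^2h)$ we replace the part $\{|y|\leq1\}$ by the Riemannian product
$$(A,g_f)\times(S,\Lambda^2g_S).$$
The two metrics agree near the boundary under the identification $|x|=a+\Lambda|y|$. We obtain a metric on $M$, which we still denote by $g_f$. It is of class $C^r$ if $f$ is.

We fix $\Lambda$ so large that $A$ contains $\{|x|\leq2D+2/\kappa\}$ and that, for every admissible $f$,
$$|\mathrm{sec}|\leq1\ \text{ on }M,\qquad|\mathrm{sec}|\leq\kappa^2\ \text{ outside }N\times S .\tag{2.3}$$

## 2.3 Upper bound for the entropy

**Proposition 2.3.1.** *For every admissible $f$, we have $h_{\rm top}(g_f)\leq2d\sqrt{5\kappa}$.*

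The reason is that typical geodesics rarely see the curvature of $N$. A *visit* of a geodesic to $N$ is a connected component of the set of times that it spends in $N$.

**Lemma 2.3.2.** *Let $f$ be admissible. Suppose that a geodesic of the surface $(A,g_f)$ makes a bounded visit to $N$, of duration $t$. Then, just before or just after this visit, it spends a time at least $t/(2\kappa)$ in $A\setminus N$.*

We first deduce the proposition from the lemma.

*Proof of Proposition 2.3.1.* By the variational principle, it is enough to bound the entropy of an ergodic probability $\mu$ of the flow. Let $\widehat N$ be the set of unit vectors based in $N\times S$. In $A\times S$, the projection of a geodesic to $A$ is a geodesic with a constant speed $\sigma\in[0,1]$.

Suppose that $\mu(\widehat N)=1$. The geodesics in the support of $\mu$ never leave $N\times S$. By the first point of Lemma 2.1.1, their projections to $A$ are constant or run along one of the parallels $\{x=p\}$ and $\{x=q\}$. The speed $\sigma$ is constant almost everywhere. For a fixed $\sigma$, the flow on this set is equicontinuous, so $\mu$ has zero entropy.

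Suppose now that $0<\mu(\widehat N)<1$. Along a typical geodesic, there are infinitely many visits to $N\times S$ and all are bounded. In particular, $\sigma>0$ during each of them. Lemma 2.3.2 applies to the projection, and dividing all durations by $\sigma$ does not change their ratios. So each visit of duration $t$ is adjacent to a gap between visits of duration at least $t/(2\kappa)$.

A gap is adjacent to only two visits. Let $t_1,t_2,\dots$ be the durations of the successive visits in positive time, and let $s_j$ be the time at which the $j$-th one begins. Then
$$t_2+\dots+t_{j-1}\leq4\kappa\,s_j .$$
The times $s_j$ tend to infinity, since leaving $N$ and coming back takes a time at least $L$ (see the first case below). Birkhoff's theorem gives $\mu(\widehat N)\leq4\kappa$. This bound is of course also true when $\mu(\widehat N)=0$.

By (2.3), the Jacobi operator $R_u=R(\cdot,u)u$ then satisfies
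$$\int\|R_u\|\,d\mu(u)\leq4\kappa+\kappa^2\leq5\kappa .$$
We conclude with Lemma A.1.1. $\square$

*Proof of Lemma 2.3.2.* The metric is not perturbed in $N$, so $c$ and $\delta$ are constant during the visit. Since the visit is bounded, $\delta\neq0$. By Lemma 2.1.1,
$$t\leq\log^+(1/|\delta|)+C_0 .$$

**First case: $|\delta|>\delta_*$.** Here $t\leq C_1$. Say that the visit takes place at $p$. After it, $|x-p|$ is convex and increasing until it reaches $L+2$, because there is no band in this region. This takes a time at least $L\geq t/\kappa$. The same argument applies at $q$.

**Second case: $|\delta|\leq\delta_*$.** The statement is invariant under reversal of the geodesic, so we may assume that $c>0$.

Suppose that the visit takes place at $q$, and follow the geodesic in the future.

- If it leaves to the right, it meets no band. As $c<\cosh1$, it keeps moving to the right until it enters $\{|x-z_2|\leq1/\kappa\}$, with the same $\delta$.
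- If it leaves to the left, it crosses $B_3$ and $B_2$. By Lemma 2.2.1, it comes out with a value $\delta'$ such that $|\delta'|\leq\frac{16}9|\delta|\leq\frac12$. It then keeps moving to the left until it enters $\{|x-z_1|\leq1/\kappa\}$.

Suppose that the visit takes place at $p$, and follow the geodesic in the past.

- If it arrived from the left, it met no band and it came from $\{|x-z_0|\leq1/\kappa\}$, with the same $\delta$.
- If it arrived from the right, it crossed $B_1$ while moving to the left. By Lemma 2.2.1, it came from $\{|x-z_1|\leq1/\kappa\}$, with $|\delta'|\leq\frac43|\delta|$.

In all four situations, the gap next to the visit contains a complete passage through some $\{|x-z_i|\leq1/\kappa\}$, with a value $|\delta'|\leq2|\delta|$. By the second point of Lemma 2.1.1, this passage lasts at least
$$\frac1\kappa\log\frac1{2|\delta|}\ \geq\ \frac1{2\kappa}\Big(\log\frac1{|\delta|}+C_0\Big)\ \geq\ \frac t{2\kappa}.$$
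The first inequality holds because $\log(1/|\delta|)\geq C_0+\log4$. $\square$

# Chapter 3. Growth of the number of geodesic arcs

We keep the notation of Chapter 2 and we fix $r\geq2$. Angles are lifted to $\mathbb R$ whenever they vary continuously.

We choose $f$ in two stages. In $B_1$ and $B_2$, we make a family of geodesics issued from the neck $p$ pass through the neck $z_1$, and we put it back on the stable manifold of $q$. In $B_3$, we make this family oscillate.

## 3.1 Construction of the connection

Let $I:=[-1/20,1/20]$.

**Lemma 3.1.1.** *There exists a smooth function $f_0$, supported in the interior of $B_1\cup B_2$, with $\|f_0\|_{C^2}\leq\eta_0/2$ and with the following property.*

*For $\theta\in I$, consider the geodesic of $g_{f_0}$ that starts from $(a_1,\theta)$ to the right with $c=1$. It keeps moving to the right, and it reaches $\{x=a_3\}$ with $c=1$, at an angle $\Phi(\theta)$. The map $\Phi$ is a homeomorphism from $I$ onto an interval $I'$ of length less than $1$.*

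*Proof.* For $0<c\leq1$, consider on the universal cover of $B_1$ the function
$$F_c(x,\theta):=c\,\theta+\int_{a_1}^x\sqrt{1-c^2\rho^{-2}} .$$
It satisfies $g_0^*(dF_c)=1$. Its gradient lines are the geodesics with Clairaut constant $c$ that move to the right.

Let $\chi(x)$ be smooth, equal to $0$ near $a_1$ and to $1$ near $a_1+1/4$. Let $\zeta(\theta)$ be smooth, supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. For $c_0<1$ close to $1$, define
$$F:=(1-\chi)F_1+\chi F_{c_0},\qquad f_0:=\zeta\,\frac{1-g_0^*(dF)}{dF(v)^2}\quad\text{on }B_1 .$$
As $c_0\to1$, the function $F$ converges smoothly to $F_1$ on $\{|\theta|\leq1/2\}$. Moreover $dF_1(v)=2\sqrt{1-\rho^{-2}}>1$. So $f_0$ is well defined and converges smoothly to $0$. It vanishes near the sides of $B_1$, where $F$ is equal to $F_1$ or to $F_{c_0}$.

By (2.2), we have $g_{f_0}^*(dF)=1$ on $\{|\theta|\leq1/4\}$. In this region, the gradient lines of $F$ are therefore geodesics of $g_{f_0}$, with covector $dF$. They are close to the gradient lines of $F_1$, whose slope is
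$$\frac{d\theta}{dx}=\frac1{\rho\sqrt{\rho^2-1}}<\frac13 .$$
Those that start with $|\theta|\leq1/10$ thus stay in $\{|\theta|<1/4\}$ until they leave $B_1$. They enter with $c=1$ and leave with $c=c_0$. The exit angle is given by a homeomorphism which is close to a translation.

Since $c_0<1\leq\rho$, these geodesics go through the neck $z_1$ and reach $\{x=a_2\}$. Between the two bands, their angles all increase by the same amount. Those issued from $I$ arrive in an interval of length less than $1/5$.

We put the origin of $\theta$ at the middle of this interval and we repeat the construction in $B_2$, with the roles of $1$ and $c_0$ exchanged. A change of origin of $\theta$ does not affect the norms, so $f_0$ is again small when $c_0$ is close to $1$. The geodesics leave $B_2$ with $c=1$, and their angles are translated once more before they reach $\{x=a_3\}$. $\square$

From now on, $f_0$ is fixed.

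## 3.2 Construction of the oscillations

For $a_3\leq x\leq a_3+1$, define
$$\varphi(x,\theta):=\theta-\int_{a_3}^x\frac1{\rho\sqrt{\rho^2-1}} .$$
This function is constant along the geodesics of $g_0$ with $c=1$ that move to the right.

Let $\chi_3(x)\geq0$ be a non-zero smooth function supported in $(a_3,a_3+1/4)$. Let $w$ be a smooth function supported in $(0,1)$, with $w'=1$ on $[1/4,1/2]$. For $k\geq1$, set
$$\ell_k:=\frac{\ell_0}{k\log^2(k+2)},\qquad\varepsilon_k:=\frac\eta{\log(k+2)},\qquad m_k:=\varepsilon_k\ell_k^{\,r-1}.$$
The constant $\ell_0>0$ is chosen so that $\sum\ell_k$ is at most the length of $I'$. The constant $\eta>0$ will be small. The sequence $(m_k)$ is decreasing, and
$$\log m_k=-(r-1+o(1))\log k .\tag{3.1}$$

We place consecutive intervals $J_k=[\varphi_k,\varphi_k+\ell_k]$ in $I'$. For any set $E$ of positive integers, we define
$$W_E(\varphi):=\sum_{k\in E}\varepsilon_k\ell_k^{\,r}\,w\Big(\frac{\varphi-\varphi_k}{\ell_k}\Big),\qquad f_E:=f_0+\chi_3(x)\,W_E(\varphi),$$
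where $W_E$ is extended with period $1$.

The terms of the series have disjoint supports, and the $k$-th one has $C^r$ norm $O(\varepsilon_k)$. As $\varepsilon_k\to0$, the series converges in $C^r$. So $f_E$ is of class $C^r$, and it is smooth when $E$ is finite. If $E$ and $E'$ have the same elements smaller than $k$, then
$$\|f_E-f_{E'}\|_{C^r}\leq C\varepsilon_k ,\tag{3.2}$$
with $C$ independent of $k$, $E$, $E'$ and $\eta$. For small $\eta$, all the $f_E$ are admissible. We write $g_E$ for $g_{f_E}$.

**Lemma 3.2.1.** *If $\eta$ is small enough, there exists $c_1>0$ such that the following holds for every $E$ and every $k\in E$. Consider a geodesic of $g_E$ that enters $B_3$ moving to the right, with $c=1$.*

1. *If it enters at the angle $\varphi_k$, it leaves with $\delta=0$.*
2. *If it enters at the angle $\varphi_k+\frac38\ell_k$, it leaves with $\delta\geq c_1m_k$.*

*Proof.* The function $W_E$ vanishes near $\varphi_k$. So the geodesic of $g_0$ on which $\varphi=\varphi_k$ is also a geodesic of $g_E$. This is the first point.

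For the second, we compare the orbits of the Hamiltonians $\frac12g_E^*$ and $\frac12g_0^*$ with the same initial covector. On $J_k$ we have $|W_E|+|W_E'|\leq Cm_k$. As long as $\varphi\in J_k$, the two vector fields therefore differ by $O(m_k)$. The crossing takes a bounded time, so by Gronwall's lemma the two orbits remain $O(m_k)$-close. The constants do not depend on $k$, $E$ or $\eta$.

Since $r\geq2$, we have $m_k\leq\eta\ell_k$. If $\eta$ is small, it follows that, during the whole crossing,
$$\Big|\varphi-\varphi_k-\tfrac38\ell_k\Big|\leq\tfrac18\ell_k,\qquad\xi(v)\geq1,\qquad0<\dot x\leq2 .$$
In particular $W_E'(\varphi)=m_k$ along the orbit. Neither $g_0$ nor $v$ depends on $\theta$, so Hamilton's equation for $c=\xi_\theta$ reads
$$\dot c=-\tfrac12\chi_3(x)\,m_k\,\xi(v)^2 .$$
At the exit we get $1-c\geq c_1m_k$, with $c_1:=\frac14\int\chi_3\,dx$. As $0<c\leq1$, we have $\delta\geq1-c$, and the lemma is proved. $\square$

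We fix such an $\eta$.

## 3.3 Lower bound for the number of arcs

Let
$$U:=\{p-3<x<p-2\}\times S,\qquad V:=\{q+2<x<q+3\}\times S .$$

**Proposition 3.3.1.** *For every $E$, there exist constants $C$ and $T_0$ such that the metric $g_E$ satisfies*
$$n_T(X,Y)\ \geq\ \#\big\{k\in E:\ m_k\geq Ce^{-T/2}\big\}$$
*for all $T\geq T_0$ and all $(X,Y)\in U\times V$.*

*Proof.* Let $X_A$ and $Y_A$ be the projections of $X$ and $Y$ to $A$. A geodesic arc of length $\ell$ from $X_A$ to $Y_A$, together with a minimizing arc in $S$, gives an arc from $X$ to $Y$ of length at most $\ell+\pi\Lambda$. It is thus enough to count arcs of length at most $T-\pi\Lambda$ in $A$. We produce one for each index $k$ in the statement.

**Choice of the constants.** Consider the geodesics that start from $(a_1,\theta)$ to the right, with $c>0$, $\theta\in I$ and $\delta\in[0,\delta_1]$. For $\delta=0$ they cross all parallels transversally up to $\{x=a_3+1/4\}$, by Lemmas 3.1.1 and 2.2.1. By compactness, this remains true for a small $\delta_1>0$. They arrive with $c>0$ and with coordinates
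$$\big(\theta^+(\theta,\delta),\ \delta^+(\theta,\delta)\big),$$
which are $C^1$ functions on $I\times[0,\delta_1]$. Let $C_2\geq1$ bound the lengths of these arcs, $|\theta^+|$ and $|\partial\delta^+/\partial\delta|$.

Let $C_3$ bound the terms $O(1)$ in the fourth point of Lemma 2.1.1 for two passages. The first goes through $p$, from $X_A$ to $\{x=a_1\}$. The second goes through $q$, from $\{x=a_3+1/4\}$ to the parallel of $Y_A$. The metric is not perturbed along these passages, and $C_3$ is uniform in $X$ and $Y$. We put
$$H:=e^{2C_2+2C_3+2},\qquad\tau:=e^{-(T-C_2-2C_3-\pi\Lambda)/2},\qquad\tau':=C_2H\tau .$$
We take $T$ so large that $H\tau'\leq\min(\delta_1,1/2)$.

**First step: the passage through $p$.** For $\delta\in[\tau,H\tau]$, let $\gamma_\delta$ be the geodesic that starts from $X_A$ to the right with $c=\sqrt{1-\delta}$. It reaches $\{x=a_1\}$ at an angle $\theta(\delta)$ which is continuous in $\delta$. We have
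$$\theta(\tau)-\theta(H\tau)\geq\log H-2C_3\geq2 .$$
After changing the lift of the angle by an integer, the image of $\delta\mapsto\theta(\delta)$ contains $I$.

The intervals $I_k:=\Phi^{-1}\big([\varphi_k,\varphi_k+\frac38\ell_k]\big)\subset I$ are pairwise disjoint. By the intermediate value theorem, there are intervals $D_k\subset[\tau,H\tau]$ that $\theta$ maps onto $I_k$, with endpoints going to endpoints. The $D_k$ are pairwise disjoint, since their images are.

**Second step: the passage through the bands.** Take $k\in E$ such that
$$c_1m_k\geq(H+1)\tau' .\tag{3.3}$$
For $\delta\in D_k$, put $\Delta(\delta):=\delta^+(\theta(\delta),\delta)$. This differs from $\delta^+(\theta(\delta),0)$ by at most $C_2H\tau=\tau'$.

By Lemma 3.2.1, we have $\Delta\leq\tau'$ at one endpoint of $D_k$, and $\Delta\geq c_1m_k-\tau'\geq H\tau'$ at the other. So there is an interval $D_k'\subset D_k$ that $\Delta$ maps onto $[\tau',H\tau']$, with endpoints going to endpoints.

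**Third step: the passage through $q$.** For $\delta\in D_k'$ we have $\Delta(\delta)>0$. The geodesic $\gamma_\delta$ therefore goes through the neck $q$ and reaches the parallel of $Y_A$. Its angle there is continuous in $\delta$, and it differs from $\log(1/\Delta(\delta))$ by at most $C_2+C_3$. Between the two endpoints of $D_k'$, this angle changes by at least
$$\log H-2C_2-2C_3=2 .$$
Hence $\gamma_\delta$ passes through $Y_A$ for some $\delta\in D_k'$. The length of this arc is at most
$$\Big(\log\frac1\tau+C_3\Big)+C_2+\Big(\log\frac1{\tau'}+C_3\Big)\ \leq\ T-\pi\Lambda .$$

Different indices $k$ give different values of $\delta$, hence different arcs. Condition (3.3) has the form $m_k\geq Ce^{-T/2}$, so the proposition follows. $\square$

## 3.4 Proofs of Theorems 1 and 2

We choose $\kappa$ so that $2d\sqrt{5\kappa}<\varepsilon$. By (2.3) and Proposition 2.3.1, every metric $g_E$ has sectional curvatures in $[-1,1]$ and satisfies $h_{\rm top}(g_E)<\varepsilon$.

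*Proof of Theorem 1.* Take for $E$ the set of all positive integers. By (3.1), the number of $k$ such that $m_k\geq Ce^{-T/2}$ is
$$\exp\Big(\frac T{2(r-1)}+o(T)\Big).$$
Proposition 3.3.1 gives the theorem. $\square$

*Proof of Theorem 2.* We take for $E$ the set of integers in $\bigcup_j[k_j,2k_j]$, for a sequence $(k_j)$ that we define by induction, starting from $k_1=1$.

Suppose that $k_1,\dots,k_j$ are chosen, and let $E_j$ be the union of the first $j$ blocks. This set is finite, so $g_{E_j}$ is smooth and (1.1) applies to it. Its entropy is less than $\varepsilon$, so there exists $T_j\geq j$ with
$$G_{T_j}(g_{E_j})<\varepsilon .$$
By Lemma A.2.1, this inequality persists in a $C^2$ neighborhood of $g_{E_j}$. By (3.2), we can choose $k_{j+1}>2k_j$ so large that this neighborhood contains $g_{E'}$ whenever the elements of $E'$ smaller than $k_{j+1}$ are exactly those of $E_j$. This completes the induction.

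The final set $E$ satisfies $G_{T_j}(g_E)<\varepsilon$ for all $j$. Hence $\liminf G_T(g_E)\leq\varepsilon$.

Now let $C$ be the constant of Proposition 3.3.1 for this set $E$, and define $T_j'$ by
$$Ce^{-T_j'/2}=m_{2k_j}.$$
For large $j$, the proposition gives $n_{T_j'}\geq k_j$ on $U\times V$. By (3.1), $T_j'=(2(r-1)+o(1))\log k_j$. Since $U\times V$ has positive volume, we get
$$\limsup_{T\to\infty} G_T(g_E)\geq\frac1{2(r-1)} .\qquad\square$$

# Appendix A. Geodesic flows of $C^2$ metrics

Let $g$ be a $C^2$ metric on a closed manifold of dimension $d$. Its geodesic flow is of class $C^1$, its curvature is continuous, and the differential of the flow is given by the Jacobi equation. The two lemmas below are classical. We include the proofs to make clear that they need no more regularity.

## A.1 Curvature and entropy

**Lemma A.1.1.** *Let $\mu$ be an ergodic probability of the geodesic flow, and let $R_u=R(\cdot,u)u$. The entropy of $\mu$ satisfies*
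$$h_\mu\leq2d\,\Big(\int\|R_u\|\,d\mu(u)\Big)^{1/2}.$$

*Proof.* Let $J$ be a Jacobi field and let $a>0$. The quantity $Q:=a^2|J|^2+|J'|^2$ satisfies
$$Q'\leq2\big(a^2+\|R_u\|\big)\,|J|\,|J'|\leq\Big(a+\frac{\|R_u\|}a\Big)Q .$$
By Birkhoff's theorem, every Lyapunov exponent of $\mu$ is at most
$$\frac12\Big(a+\frac1a\int\|R_u\|\,d\mu\Big).$$
The infimum over $a$ is $\big(\int\|R_u\|\,d\mu\big)^{1/2}$.

Ruelle's inequality [R] states that, for a $C^1$ map of a compact manifold, the entropy is at most the sum of the positive exponents. We apply it to the time-one map, which has $2d-1$ exponents. $\square$

## A.2 The average number of arcs

**Lemma A.2.1.** *For fixed $T>0$, the function $g\mapsto G_T(g)$ is continuous in the $C^2$ topology.*

*Proof.* The number $n_T(X,Y)$ counts the vectors $u\in T_XM$ with $|u|\leq T$ and $\exp_Xu=Y$. The map $\exp_X$ is of class $C^1$. The area formula gives the identity of Berger and Bott [BB]:
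$$\int_{M\times M}n_T(X,Y)\,dX\,dY=\int_M\int_{|u|\leq T}\big|\operatorname{Jac}\exp_X(u)\big|\,du\,dX .$$
The right-hand side is positive. On compact sets, the exponential map and its differential depend continuously on $g\in C^2$. So do the volume forms and the domain of integration, and the lemma follows. $\square$
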